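# A short proof of the confinement theorems for fixed point Floer cohomology of Dehn twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs, Yao and Zhao split the differential and the product on the fixed point Floer cochains of iterated Dehn twists into a twist part and a Morse part, by confining holomorphic curves. We derive both of their confinement theorems from one statement: *a curve stays in every region that contains its output*. The proof uses Stokes' theorem and the classical monotonicity lemma. It needs no compactness theorem for holomorphic curves.

## 1. Introduction

Let $\phi$ be a Dehn twist about a Lagrangian sphere in a Liouville domain $M^{2n}$, $n\ge2$. Let $\mu$ be the fibre length in a Weinstein neighbourhood of the sphere. In [JYZ], the mapping tori of the iterates of $\phi$, and the pair-of-pants cobordisms between them, are covered by a *twist region* and a *Morse region*. These overlap in the *intersection region* $|\mu-1|<\epsilon$, where the Hamiltonian is $\frac12\epsilon_G(\mu-1)^2$. Removing the overlap gives the two *strict* regions. A perturbation of size $\delta$ makes the orbits nondegenerate.

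The two main theorems of [JYZ, §1.1] can be stated together as follows.

**Theorem 1.** *Fix the iterates of $\phi$. Take $\epsilon,\epsilon_G$ sufficiently small, and then $\delta$ sufficiently small. There is a class of almost complex structures, large enough to achieve transversality, for which every holomorphic cylinder and pair of pants has the following properties.*

1. *If all its orbits lie in the twist region, or all in the Morse region, or all in the intersection region, then so does the curve.*
2. *If one of its orbits lies in the strict twist (respectively strict Morse) region, then the curve lies in the twist (respectively Morse) region.*

*Consequently $d=d_{tw}+d_{Mo}-d_{int}$ and $\bullet=\bullet_{tw}+\bullet_{Mo}-\bullet_{int}$, where each term counts the curves in the indicated region.*

As in [JYZ], the class consists of small perturbations of structures that may be chosen freely away from the overlap.

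**Previous work.** For surfaces, confinement is due to Yao and Zhao [YZ]. The only proof of Theorem 1 that I know is in [JYZ, §§3–4]. It treats cylinders and pairs of pants separately and uses:

- local energy inequalities, with a case analysis over the positions of the orbits;
- Hein's crossing-energy inequality [H], followed by a maximum principle;
- a bubbling and limiting argument that extends Hein's inequality to pairs of pants;
- Morse–Bott cascade compactness, to pass to nondegenerate data;
- SFT compactness, to pass to tame almost complex structures.

There are related results for other Floer data. Ganor and Tanny [GT] confine Hamiltonian Floer cylinders. Kim and Kwon [KK] confine twisted cylinders, using Morse–Bott compactness as in [CO]. Gathercole and Simeonov [GS] prove a Hein-type estimate for pairs of pants.

**What is new.** We replace the five ingredients above by one three-step argument, for the same Floer data. It treats both regions and both operations at once, and it never asks where the inputs lie. It proves the stronger Theorem 2, which allows any genus, any number of inputs and $C^0$-small perturbations of $J$. Nothing is assumed about the dynamics in the strict twist region.

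The idea is to multiply the primitive of the fibrewise symplectic form by a small *positive* constant on the twist side. This shrinks the actions of the twist orbits while preserving taming. Taming is an open condition, so perturbations need no degeneration argument.

**Credit for ideas.** Steps 1 and 2 below are a smoothed form of the Abouzaid–Seidel integrated maximum principle [AS, Lemma 7.2], with cut-offs as in Hofer's energy. Radial rescalings that preserve tameness also appear in [TV]. The conclusion of Step 2 is akin to Bourgeois–Oancea monotonicity ([BO], [CO, Lemma 2.3]), which is combined with small-energy estimates in [CGGM]. Step 3 applies monotonicity to a rescaled graph, as in [G] and [GS].

## 2. The general statement

**Fixed data.** Let $(S,j)$ be a connected Riemann surface consisting of a compact core $S_0$, one positive end $(0,\infty)\times S^1$, and $q\ge1$ negative ends $(-\infty,0)\times S^1$. Here $S^1=\mathbb R/\mathbb Z$. The ends have coordinates $(s,t)$ and are numbered $0,1,\dots,q$, with the positive end first. Put $S_T=S_0\cup\{|s|\le T\}$. Fix a conformal metric $g_S$, standard on the ends, with area form $\omega_S$.

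Fix a closed 1-form $\beta$ on $S$ that equals $k_i\,dt$ on the $i$th end, with $k_i\ge1$. Then
$$k:=k_0=k_1+\dots+k_q .$$

Fix a closed contact manifold $(Z,\alpha)$ with Reeb field $R$, contact structure $\xi$ and a metric $g_Z$. Fix a constant $L\ge 1$, and let $p(r)$ be either $1+r$ or $e^r$.

**Bundles.** Let $\pi:E\to S$ be a bundle with compact fibres, possibly with boundary. Over each end it is the product of a half-line and a mapping torus. We omit $\pi^*$ from the notation for forms.

Let $\lambda$ be a 1-form on $E$ with $d\lambda$ symplectic on the fibres. For $v\in TS$, let $v^\#$ be the lift that is $d\lambda$-orthogonal to the fibres. We use the following terms.

- $\lambda$ is *flat* if every $v^\#$ lies in $\ker d\lambda$.
- $J$ is *compatible* if it restricts to a $d\lambda$-compatible structure on the fibres and $Jv^\#=(jv)^\#$.
- $(\lambda,J)$ is *cylindrical* over part of an end if $\lambda$ is pulled back from the mapping torus and $J$ is compatible and $s$-invariant. Then $\lambda$ is flat there, since $\partial_s\in\ker d\lambda$.
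- An *orbit* is a closed integral curve of $\partial_t^\#$ in one of the mapping tori that covers $S^1$ once.

**Models.** A *model* with parameters $\epsilon,\kappa>0$ is a flat $\lambda$ with a compatible $J$, cylindrical over the ends, satisfying (M1) and (M2).

**(M1)** $E$ contains a subbundle $S\times[-\epsilon,\epsilon]_r\times Z$, the *neck*, which respects the product structure over the ends. The coordinate $r$ extends continuously to $E$, taking only the values $\pm\epsilon$ off the neck. On the two *shoulders* $\epsilon/10\le|r|\le\epsilon$ of the neck,
$$\lambda=p(r)\,\alpha+\tfrac12\kappa r^2\beta$$
and
$$J\partial_r=R,\qquad J\xi=\xi,\qquad L^{-1}|y|^2\le d\alpha(y,Jy)\le L|y|^2\quad(y\in\xi).\tag{1}$$
Put $E_{tw}=\{r<\epsilon\}$ and $E_{Mo}=\{r>-\epsilon\}$.

**(M2)** No orbit meets a shoulder. Every orbit $x\subset E_{Mo}$ of the $i$th end satisfies $|\int_x\lambda|<2k_i\kappa\epsilon^2$.

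**Perturbations and curves.** Given $T\ge0$, a *perturbation* of a model is a pair $(\lambda',J')$ that is cylindrical outside $\pi^{-1}(S_T)$ and has $\lambda'=\lambda$ on the shoulders. Its size is $\|\lambda'-\lambda\|_{C^1}+\|J'-J\|_{C^0}$. Over $S_T$ we require neither flatness nor compatibility.

A *curve* is a proper $J'$-holomorphic map $u:\Sigma\to E$ from a connected Riemann surface, such that $\pi u$ has degree one and is a diffeomorphism over each end. Holomorphic sections are the main example. The part of $u$ over a circle $\{s\}\times S^1$ is a loop, which we orient by $t$ and call a *slice*. As usual, the slices must converge in $C^1$ to orbits $x_0,\dots,x_q$ of $\lambda'$. We call $x_0$ the *output* and the others the *inputs*.

**Theorem 2.** *There is $\kappa_0>0$, depending only on the fixed data, with the following property. Take any model with $\epsilon<1/(400k)$ and $\kappa<\kappa_0$, and any $T$. For every sufficiently small perturbation and every curve $u$:*

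- *if $x_0\subset E_{tw}$, then $r<\frac7{10}\epsilon$ on $u$;*
- *if $x_0\subset E_{Mo}$, then $r>-\frac7{10}\epsilon$ on $u$.*

## 3. Proof of Theorem 2

The only analytic fact we need about holomorphic curves is the following classical one [S, Proposition 4.3.1].

**Monotonicity lemma.** *Let $(V,G)$ be a complete Riemannian manifold with $|\mathrm{sec}|\le C$ and injectivity radius at least $1/C$. On the open unit ball $B$ about $x\in V$, let an almost complex structure $J$ and a closed 2-form $\Omega$ satisfy*
$$|\Omega|\le C,\qquad \Omega(v,Jv)\ge|v|^2/C.\tag{2}$$
*Then every nonconstant, connected, proper $J$-holomorphic curve in $B$ through $x$ has $\Omega$-area at least $\hbar$. The constant $\hbar>0$ depends only on $C$ and $\dim V$.*

We recall why only these bounds enter. Let $a(h)$ and $\ell(h)$ be the area and boundary length of the part of the curve within distance $h$ of $x$. Below a uniform radius, its boundary loops bound discs of total area $O(\ell^2)$ in the ball. Stokes' theorem, (2) and the coarea formula give $a\le C'\ell^2\le C'(a')^2$ almost everywhere. Hence $a(h)\ge h^2/(4C')$, and by (2) the $\Omega$-area is at least $a(h)/C$.

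### Rescaling the primitive

On the shoulders put
$$\vartheta=\alpha+\frac{\kappa r}{p'}\beta,\qquad b(r)=\frac{\kappa rp}{p'}-\frac{\kappa r^2}{2}=\kappa\Big(r\pm\frac{r^2}{2}\Big).$$
The sign depends on the choice of $p$. In both cases $b(0)=0$ and $b'\ge\kappa/2$ on $[-\epsilon,\epsilon]$. Since $\beta$ is closed,
$$\lambda+b\beta=p\,\vartheta,\qquad d\lambda=p'\,dr\wedge\vartheta+p\,d\alpha,\qquad v^\#=v-\frac{\kappa r}{p'}\beta(v)R.\tag{3}$$
In particular, $dr$ and $\vartheta$ vanish on every $v^\#$.

Let $0<\eta\le\frac12$, and let $I$ be a compact interval of $r$-values in the interior of a shoulder. Choose a smooth nondecreasing function $\chi(r)$ equal to $\eta$ to the left of $I$ and to $1$ to the right of $I$. Define a smooth 1-form on all of $E$ by
$$\boxed{\ \Lambda=\chi(r)\,\lambda'+c(r)\,\beta,\qquad c(r)=\int_0^r\chi'(a)\,b(a)\,da .\ }$$
Because $b$ has the sign of $r$, we have $c\ge0$ everywhere. On the side of $I$ containing $0$ we have $c=0$. On the other side, $c$ is the constant $(1-\eta)|b(a_I)|$ for some $a_I\in I$.

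**Lemma 3.** *Let $\sigma$ be any positive area form on $S$. For all sufficiently small perturbations, $d\Lambda+\sigma$ tames $J'$.*

*Proof.* Since $\lambda'=\lambda$ near the support of $\chi'$, formula (3) gives
$$d\Lambda=\chi\,d\lambda'+\chi'p\;dr\wedge\vartheta .$$
Wherever $\lambda'$ is flat and $J'$ is compatible, the $\lambda'$-horizontal lifts therefore lie in $\ker d\Lambda$. For vertical $y$ we then have
$$(d\Lambda+\sigma)\big(v^\#+y,\,J'(v^\#+y)\big)=\sigma(v,jv)+d\Lambda(y,J'y).\tag{4}$$

For the model itself, (4) holds everywhere, and by (1)
$$d\Lambda(y,Jy)=\chi\,d\lambda(y,Jy)+\chi'p\,\big(dr(y)^2+\alpha(y)^2\big)>0\qquad(y\ne0).$$
So the lemma holds for the model.

Over the compact set $S_T$, taming persists under small perturbations. Outside $S_T$, formula (4) still holds, and fibrewise taming by $d\Lambda$ is an open condition on the compact mapping tori. ∎

### Choices

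Put $\tau=\kappa\epsilon^2$ and $w=\epsilon/10$, and assume $\kappa<1/100$.

The actions of the model's orbits are bounded, because $\lambda(\partial_t^\#)$ is bounded. Choose $\eta\le\frac12$ so that $\eta|\int_x\lambda|<2\tau$ for every orbit $x$. This inequality and (M2) also hold for $\lambda'$ and its orbits when the perturbation is small. Indeed, by Arzelà–Ascoli, orbits of forms tending to $\lambda$ in $C^1$ subconverge in $C^1$ to an orbit of $\lambda$.

Put $\rho=r$ for the first assertion of the theorem and $\rho=-r$ for the second. In both cases $\rho<w$ on $x_0$, and we must prove that $\rho<7w$ on $u$.

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the rescaled forms for the three intervals
$$\rho\in[2w,3w],\qquad \rho\in[4w,5w],\qquad \rho\in[8w,9w],$$
with corresponding functions $\chi_\nu$ and $c_\nu$. Choose an area form $\sigma$ on $S$ of total area $k\tau$. By Lemma 3, we may take the perturbation so small that each $d\Lambda_\nu+\sigma$ and each $d\Lambda_\nu+\tau\omega_S$ tames $J'$.

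### Step 1. Every slice $\gamma$ satisfies $|\int_\gamma\Lambda_\nu|\le5k\tau$.

Drop the index $\nu$. The functions $\chi$ and $c$ are constant along each orbit, so
$$\int_{x_i}\Lambda=\chi\int_{x_i}\lambda'+c\,k_i .$$
The first term has absolute value less than $2k_i\tau$. In $E_{Mo}$ this follows from (M2), and outside $E_{Mo}$ it holds because $\chi=\eta$. The second term is nonnegative, and it vanishes for the output. Hence
$$\int_{x_0}\Lambda\le2k\tau,\qquad \int_{x_i}\Lambda\ge-2k_i\tau\quad(i\ge1).$$

The slice $\gamma$ cuts $\Sigma$ into two parts. Let $N\subset\{1,\dots,q\}$ index the inputs that it separates from the output. On each part, $d\Lambda+\sigma$ has nonnegative integral and $\sigma$ has integral at most $k\tau$. Stokes' theorem gives
$$\sum_{i\in N}\int_{x_i}\Lambda-k\tau\ \le\ \int_\gamma\Lambda\ \le\ \int_{x_0}\Lambda-\sum_{i\ge1,\ i\notin N}\int_{x_i}\Lambda+k\tau .$$
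So $-3k\tau\le\int_\gamma\Lambda\le5k\tau$.

### Step 2. Every slice meets $\{\rho<5w\}$.

On $\{\rho\ge5w\}$ we have $\chi_1=\chi_2$, so $\Lambda_2-\Lambda_1=(c_2-c_1)\beta$. Here $c_2-c_1$ is constant. The first two intervals are a distance $w$ apart and $b'\ge\kappa/2$, so
$$c_2-c_1\ge(1-\eta)\frac{\kappa w}{2}\ge\frac{\kappa\epsilon}{40}.$$
Also $\int_\gamma\beta\ge1$ for every slice. By Step 1, a slice $\gamma\subset\{\rho\ge5w\}$ would give
$$\frac{\kappa\epsilon}{40}\le\int_\gamma(\Lambda_2-\Lambda_1)\le10k\kappa\epsilon^2 .$$
This contradicts $\epsilon<1/(400k)$.

### Step 3. The curve does not reach $\rho=7w$.

We magnify the fibre so that the band $U=\{5w<\rho<8w\}$ becomes too wide to cross.

Let $\Lambda=\Lambda_2$ if $\rho=r$, and $\Lambda=\Lambda_3$ if $\rho=-r$. Then $d\Lambda=d\lambda$ on $U$. The closed form
$$\Omega=\omega_S+\tau^{-1}d\Lambda$$
tames $J'$ on all of $E$. Regard $U$ as an open subset of $S\times\mathbb R\times Z$, with the metric
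$$G=g_S+\tau^{-1}(dr^2+g_Z).$$

*The monotonicity lemma applies in $U$ with $\hbar$ depending only on the fixed data.* Since $\tau\le1$, the curvature and injectivity radius bounds for $G$ are uniform. By (3),
$$|v^\#-v|_G\le\mathrm{const}\cdot\tau^{-1/2}\kappa\epsilon\,|v|=\mathrm{const}\cdot\sqrt\kappa\,|v|.$$
So for vertical $y$, the quantity $|v^\#+y|_G^2$ is uniformly comparable to $|v|^2+|y|_G^2$. The splitting into horizontal and vertical vectors is $J$-invariant, and in it
$$\Omega=\omega_S\oplus\tau^{-1}(p'\,dr\wedge\alpha+p\,d\alpha).$$
Thus (1) gives (2) for $J$, with a uniform constant $C$. For small perturbations, (2) holds for $J'$ with constant $2C$. This proves the claim.

Now suppose that $\rho(u(z))\ge7w$ for some $z$. If $\pi u(z)\in S_1$, let $Q=S_1$. Otherwise let $Q$ be the circle $\{s\}\times S^1$ through $\pi u(z)$.

The closed 1-neighbourhood $Q^+$ of $Q$ is either $S_2$ or an annulus in an end. It has at most $q+1$ boundary circles. By Stokes' theorem and Step 1,
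$$\int_{(\pi u)^{-1}(Q^+)}u^*\Omega\ \le\ A:=\operatorname{area}(S_2)+5k(q+1).\tag{5}$$

The set $(\pi u)^{-1}(Q)$ is connected, being a circle or a deformation retract of $\Sigma$. It contains $z$ and a slice. By Step 2, $\rho\circ u$ takes every value in $[6w,7w]$ on this set. Choose points of its image at the levels
$$\rho=6w+2m\sqrt\tau,\qquad m\in\mathbb Z,\quad 0\le m\le\frac{w}{2\sqrt\tau}=\frac1{20\sqrt\kappa}.$$
The open unit $G$-balls about these points are disjoint and lie over $Q^+$. They lie in $U$, since $\sqrt\tau<w$. By monotonicity each contributes at least $\hbar$ to (5), whose integrand is nonnegative. Therefore
$$\frac{\hbar}{20\sqrt\kappa}\le A .$$
This is false for $\kappa<\kappa_0:=\min\{1/100,\ (\hbar/20A)^2\}$.

We imposed finitely many smallness conditions on the perturbation, and none depends on $u$. Theorem 2 follows. ∎

## 4. Proof of Theorem 1

We use only the definitions of the Floer data in [JYZ, §2 and the start of §4].

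**The unperturbed data form a model.** Take
$$Z=S^*S^n,\qquad r=\mu-1,\qquad p=1+r,\qquad\kappa=\epsilon_G .$$
For the differential of $\phi^k$, the base is the cylinder and $\beta=k\,dt$. For the product, the base is the pair of pants and $\beta=dg$, where $g:S\to S^1$ is the map along which the mapping torus of $\phi$ is pulled back.

In both cases $\lambda$ is pulled back from a mapping torus of dimension $2n+1$. So $d\lambda$ has rank $2n$, and $\lambda$ is flat.

On the Morse region, $\lambda=\theta_M+f_1\beta$, where $\theta_M$ is the Liouville form and $f_1$ is $C^2$-small. On the neck, $\theta_M=(1+r)\alpha$ and $f_1=\frac12\kappa r^2$. Beyond the neck, $f_1$ takes values in $[\frac12\tau,\frac32\tau]$.

The orbits in the closed Morse region are therefore the critical points of $f_1$. They avoid the shoulders and have action $k_if_1\in[0,\frac32k_i\tau]$. This is (M2).

Hence every compatible $J$ that is cylindrical over the ends and satisfies (1) gives a model. This includes the "confinement type" structures of [JYZ] built from any fixed compatible complex structure on $\xi$, with $L$ chosen accordingly. Nothing more is required off the shoulders, so one may also impose the usual condition near $\partial M$.

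**The nondegenerate data.** The perturbed forms $\lambda_\delta$ tend to $\lambda$ in $C^1$. They differ from $\lambda$ only near the Morse–Bott families of orbits, so they equal $\lambda$ on the shoulders for small $\delta$.

On the cylinder, $\lambda_\delta$ is flat, and it satisfies (M2) for small $\delta$ by the persistence noted in §3. It therefore forms a model with *every* $s$-invariant compatible $J$ satisfying (1). Theorem 2 applies to these structures and to all nearby $s$-invariant compatible ones.

On the pair of pants, fix a model structure $J$. Let $J_\delta$ be the $\lambda_\delta$-compatible structure with the same vertical part. Then $J_\delta\to J$ in $C^0$. Theorem 2 applies to $(\lambda_\delta,J_\delta)$ for small $\delta$. It also applies to all nearby tame $J'$ that are cylindrical outside a given $S_T$.

Holomorphic sections are curves in our sense. So are the degree-one maps used in [JYZ] for tame structures, taking as ends the neighbourhoods of the punctures over which $J'$ is required to be compatible. There $\pi u$ is holomorphic of degree one, hence biholomorphic.

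**Transversality.** We have obtained nonempty open sets in the spaces of almost complex structures used to define $d$ and $\bullet$. Regular structures are dense in these spaces, by the standard results that underlie those definitions [FHS, MS]. For the product, one perturbs first on the three mapping tori and then over a compact part of $S$. So all the required transversality holds within our class.

**Conclusion.** By Theorem 2, a curve and all its orbits lie in each of the regions $E_{tw}$, $E_{Mo}$ that contains the output. This gives assertion 1.

If some orbit lies in the strict twist region, the output cannot lie in $E_{Mo}$. It then lies in $E_{tw}$, and so does the curve. The same argument applies with the two regions exchanged. This gives assertion 2.

Every curve lies in $E_{tw}$ or in $E_{Mo}$, so the splitting formulas follow by inclusion–exclusion. ∎

## 5. Remarks

**The general splitting criterion.** The criterion of [JYZ, §1.1.1] concerns an exact symplectomorphism supported on one side of a separating contact hypersurface $Z$. Take $p=e^r$ and, as there, a small Morse function on the other side. Section 4 then gives the splitting formula without further change. The hypotheses on the auxiliary collar $[-1/C,\epsilon]\times Z$ are not needed beyond the neck, and $Z$ may be disconnected.

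**The inner barrier.** In [JYZ, §§3.1 and 4.1.1], Hein's method gives a barrier at $\mu=1-1/C$. The barrier is then moved towards $\mu=1$ by adapting a lemma which asserts that $\mu$ is harmonic when the Hamiltonian is linear. The equations in that lemma give
$$\Delta\mu=d\alpha(\partial_sy,\partial_ty)\ge0,$$
where $y$ is the $Z$-component of the curve. The right side need not vanish when $\dim M\ge4$, so this computation does not exclude interior minima. Our proof avoids that step and reaches the barrier $\mu=1-\epsilon$ of the main theorems directly. We neither use nor claim the auxiliary corollaries there about levels arbitrarily close to $\mu=1$.
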